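\documentclass[prl,twocolumn,nofootinbib,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\Eq}[1]{Eq.~(\ref{eq:#1})}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CS}{\mathcal{C}}

\begin{document}

\title{Learned Calibrations That Cover:\\ Finite-Sample Uncertainties at Minimal Cost in High Energy Physics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A calibration infers a true quantity $Z$ from a measured quantity $X$, and its uncertainty should cover the truth at a stated rate.
Learned calibrations such as the Gaussian Ansatz read this uncertainty off the shape of a likelihood, which does not ensure coverage even after perfect training.
In this paper, we turn any such network into confidence sets that cover at every true value, for every prior, and for any number $n$ of held-out simulated events.
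No further training is needed, and the only assumption on the detector is a floor on its resolution.
For $N$-dimensional $Z$, the guarantee enlarges the sets at order $n^{-1/(N+1)}$, compared to $n^{-1/(N+2)}$ in existing pointwise bounds.
We compute the coefficient and prove that no procedure has a better rate or, for a conservative floor, an appreciably better coefficient.
In a Gaussian model of jets at the Large Hadron Collider, the leading-order cost is below 1\% of the width and exceeds the lower bound by a factor of only 1.01.
\end{abstract}

\maketitle

Nearly every object reconstructed in high energy physics (HEP) is reported with a calibrated value and a resolution.
Machine learning (ML) can extract both from high-dimensional detector signals, and it has been applied to $b$ jets~\cite{cms}, to calorimeter showers~\cite{du}, and to the complete jet calibration chain~\cite{malaescu}.
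Because one calibration serves many analyses, its properties should not depend on the spectrum used to derive it~\cite{priors}.

Formally, we observe $X\in\mathbb{R}^M$, drawn from a response $P_z$ with density $p(x|z)$, and we infer the true value $z$, which ranges over a convex region of $\mathbb{R}^N$.
Gambhir, Nachman, and Thaler~\cite{ga} showed that one training with the Donsker-Varadhan (DV) loss~\cite{mine},
\begin{equation}
\mathcal{L}[T]=-\E_{P_{XZ}}[T]+\log\E_{P_X\otimes P_Z}[e^T],
\end{equation}
yields the log-likelihood ratio and the mutual information $I(X;Z)$.
After training, their Gaussian Ansatz has the form
\begin{equation}
T=A(x)+\tfrac12\big(z-B(x)\big)^{T}C(x,z)\big(z-B(x)\big),
\end{equation}
which gives the calibration $\hat z=B$ and the resolution $\hat\sigma^2=-C(x,B)^{-1}$.
The frequentist requirement on an uncertainty, though, is \emph{coverage}.
A confidence set $\CS(x)$ should satisfy
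\begin{equation}
\Prob\big(z\in\CS(X)\,\big|\,Z=z\big)\ge1-\alpha\quad\text{for all }z,
\label{eq:coverage}
\end{equation}
where the probability runs over $X$ and over the simulated events used to build $\CS$.
A set with this property covers for every prior.

The interval $\hat z\pm\hat\sigma$ can fail this test even if the network is perfect.
Let $X-z$ be a mixture of centered Gaussians, with 80\% of events at width $s$ and 20\% at width $3s$.
Then $\hat z=x$ and $\hat\sigma=1.036\,s$, so the one- and two-sigma intervals cover 61\% and 87\% of the time instead of 68\% and 95\%.
With a very wide tail of weight $f$, the one-sigma coverage tends to $0.68(1-f)$, and so does that of the likelihood-ratio intervals of Ref.~\cite{du}.
The issue may matter in practice: the best model of Ref.~\cite{ga} quotes a mean resolution of 30.8~GeV, while its estimates scatter by 35.1~GeV.

The classical remedy is the Neyman construction~\cite{neyman,fc}.
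Monte Carlo versions are exact if one can simulate at every tested $z$~\cite{dwass,slice}, which is impractical with a full detector simulation.
From a fixed sample, learned thresholds cover asymptotically~\cite{lf2i,alffi}, and conformal methods cover on average over the spectrum~\cite{araz} or over a bin~\cite{trust}.
Recent work bounds the coverage error at a fixed point~\cite{recap,min,conrad}.
For Lipschitz responses, the bounds of Refs.~\cite{min,conrad} are of order $n^{-1/(N+2)}$ for $n$ events, up to logarithms.
The first concerns the probability in \Eq{coverage}.
The second holds with high probability over simulated samples, a stronger demand for which this exponent is unavoidable in the related setting of Ref.~\cite{zhao}.

In this paper, we add one step to the Gaussian Ansatz, using held-out events and no further training, and we prove the following:
\begin{enumerate}
\item The resulting sets satisfy \Eq{coverage} with no error term, for any network and any $n$;
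\item Their excess size is of order $n^{-1/(N+1)}$, with an explicit coefficient;
\item Every procedure that satisfies \Eq{coverage} pays the same rate, with nearly the same coefficient; and
\item The remaining distance to the smallest possible sets is controlled by the DV loss.
\end{enumerate}
The estimates of $\hat z$, the likelihood ratio, and $I(X;Z)$ are left as they are.

Our method builds on localized quantiles~\cite{guan} and on the idea of lowering the test level to absorb a worst-case change of distribution~\cite{cauchois,barber}.
The closest earlier guarantee is that of Ref.~\cite{sklar}, which extends error control from a simulated grid point to its neighborhood when the model is a known family.
Conical weights and local perturbations are standard in the theory of optimal intervals for Lipschitz functions~\cite{low,ak}.
What is new, to our knowledge, is the exact test for unequal weights, its cost at leading order, and the matching lower bound.

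Some assumption is needed, since otherwise only trivial sets cover at every value of a continuous variable~\cite{lw}.
We assume a \emph{resolution floor} $\sigma_0>0$:
\begin{equation}
\Big\|\sqrt{p(\cdot|z)}-\sqrt{p(\cdot|z')}\Big\|_2\le\frac{|z-z'|}{2\sigma_0}.
\label{eq:floor}
\end{equation}
For a smooth response, this says that no eigenvalue of the Fisher information exceeds $\sigma_0^{-2}$.
By the Cram\'er-Rao bound, no unbiased calibration then has a resolution better than $\sigma_0$.
The floor can be chosen well below the actual resolution.

The floor limits how quickly any cut $E$ can turn on.
Write $P_z(E)=\sin^2\phi(z)$ with $\phi\in[0,\pi/2]$.
The functions $\sqrt{p(\cdot|z)}$ lie on a unit sphere, so by \Eq{floor} the angle between two of them is at most $|z-z'|/(2\sigma_0)$.
Applying the Cauchy-Schwarz inequality on $E$ and on its complement shows that their overlap is at most $\cos(\phi(z)-\phi(z'))$.
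Therefore,
\begin{equation}
|\phi(z)-\phi(z')|\le\frac{|z-z'|}{2\sigma_0}.
\label{eq:cut}
\end{equation}

We now construct the sets.
Choose a positive weight $\omega(x)$ and define the test statistic
\begin{equation}
S(x,z)=\log\omega(x)-T(x,z).
\end{equation}
The choice $\omega=e^{A}$ gives the quadratic term of the Ansatz, which is a learned form of the Feldman-Cousins ordering~\cite{fc}.
Let $(x_i,z_i)$, $i=1,\dots,n$, be independent simulated events that were not used in training.
To test a value $z$, we count the nearby events that look at least as extreme as $x$:
\begin{align}
t(x,z)&=\sum_i w_i\,\one\big[S(x_i,z)\ge S(x,z)\big],\\
w_i&=\big(1-|z_i-z|/h\big)_+ .
\end{align}
Every event is scored at the tested $z$ rather than at its own $z_i$, so the network need not be smooth.
The window $h$ may depend on $z$, the $z_i$, and the network, but not on $x$ or the $x_i$.

The distribution of $t$ is unknown, so we compare it to a worst case that can be written down.
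For independent uniform variables $U_0,\dots,U_n$ on $[0,1]$, let
\begin{align}
f_i(u)&=\sin^2\min\Big\{\arcsin\sqrt u+\frac{|z_i-z|}{2\sigma_0},\,\frac\pi2\Big\},\\
t^*&=\sum_i w_i\,\one[V_i\le U_0],\qquad V_i=f_i(U_i).
\end{align}
The toy variable $t^*$ involves neither the detector nor the network.
With $F^*$ its cumulative distribution function, our $p$-value and confidence set are
\begin{equation}
\Pi(x,z)=F^*\big(t(x,z)\big),\quad \CS(x)=\{z:\Pi(x,z)>\alpha\}.
\label{eq:set}
\end{equation}

Our first result is that \emph{for any detector obeying \Eq{floor}, any real measurable $S$, and any positions $z_1,\dots,z_n$, the sets in \Eq{set} satisfy \Eq{coverage} at every level $\alpha$.}
To prove this, let $z_0=z$ be the true value and let $\bar F_i(y)=P_{z_i}(S(X,z)>y)$.
The variables
\begin{equation}
S_i=\inf\{y:\bar F_i(y)\le U_i\},\qquad i=0,\dots,n,
\end{equation}
have the same joint law as the scores of the observed and held-out events.
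\Eq{cut} gives $\bar F_0(y)\le f_i(\bar F_i(y))$ for all $y$.
Since $\bar F_i(S_i)\le U_i$ and $f_i$ is nondecreasing, we have $\bar F_0(S_i)\le V_i$.
Thus $V_i\le U_0$ implies $S_0\le S_i$, and so $t\ge t^*$ for every outcome.
It follows that
\begin{equation}
\Prob(\Pi\le\alpha)\le\Prob\big(F^*(t^*)\le\alpha\big)\le\alpha,
\end{equation}
as claimed.\footnote{With $J$ independent toys, one can use $\Pi=(1+\#\{t^*_j\le t\})/(1+J)$, which is valid by exchangeability~\cite{dwass}. To tabulate thresholds on cells in $z$, use the cell center in $S$ and $w_i$, and use the largest distance from $z_i$ to the cell in $f_i$. The proof is unchanged.}
The argument uses \Eq{cut} only for cuts on $S$.
The prior never enters, and a badly trained network cannot spoil the coverage.

Coverage is only useful if the sets are small.
We average their volume over the measure $Q$ with density $q(x)=\omega(x)p(x)$, assumed finite, where $p(x)$ is the training marginal.
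For $\omega=1$ this is the average over the training sample.
For $\omega=e^A$ and an ideal network, $q(x)\propto\max_z p(x|z)$, which is prior independent.
Following Pratt~\cite{pratt,schafer}, we exchange the order of integration:
\begin{equation}
\E\!\int\! Q(dx)\,\mathrm{vol}\,\CS(x)=\int\! dz\;\E\,Q\{x:z\in\CS(x)\}.
\end{equation}
We call the integrand on the right the \emph{size} $\hat\Omega$ and study it at fixed $z$.
With unlimited simulation, one could use the exact $p$-value $\xi(x)=P_z(S(X,z)\ge S(x,z))$, whose size at level $a$ is $\Omega(a)=Q(\xi>a)$.
By the Neyman-Pearson lemma, the smallest possible size $\Omega_*(a)$ is reached by the ideal statistic $\log r$, where $r(x)=q(x)/p(x|z)$.

The results on size require some regularity.
We take $z$ to be an interior point, and the $z_i$ to be independent draws from the training density $\rho$, which is continuous and positive at $z$.
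We assume that $\sqrt{p(\cdot|z')}$ is continuously differentiable in $L^2$ near $z$, that $S(X,z)$ and $r(X)$ have no atoms under $P_z$, and that $\Omega$ is twice continuously differentiable near $\alpha$, with
\begin{equation}
\lambda=-\Omega'(\alpha)>0,\qquad\kappa=\Omega''(\alpha)>0.
\end{equation}
Let $\nu=n\rho(z)$, let $\gamma=\sqrt{\alpha(1-\alpha)}$, and let $v_N$ be the volume of the unit ball.

Our second result is that \emph{for $h\propto n^{-1/(N+1)}$,}
\begin{equation}
\hat\Omega=\Omega(\alpha)+\frac{N\lambda\gamma\,h}{(N+2)\sigma_0}+\frac{(N+1)\kappa\gamma^2}{(N+2)v_N\nu h^N}+o(h).
\label{eq:expansion}
\end{equation}
The proof is in the Appendix.
The first correction pays for the worst-case drift of the response across the window.
The second pays for the statistical noise in the threshold.
That noise averages out at first order, so it enters through its variance and not its standard deviation, which is why the rate beats $n^{-1/(N+2)}$.
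Minimizing over $h$ gives
\begin{align}
h_*(\sigma_0)&=\left[\frac{(N+1)\kappa\gamma\sigma_0}{\lambda v_N\nu}\right]^{\frac1{N+1}},\label{eq:hstar}\\
\hat\Omega-\Omega(\alpha)&\simeq K_n(\sigma_0)\equiv\frac{N+1}{N+2}\,\frac{\lambda\gamma\,h_*(\sigma_0)}{\sigma_0}.\label{eq:cost}
\end{align}
A poor guess for $\kappa/\lambda$ changes the coefficient, but not the rate or the coverage.

We next ask whether any other method could do better.
Suppose that the actual detector obeys \Eq{floor} and the regularity conditions, with $\lambda$ and $\kappa$ now referring to the ideal statistic.
Let $\sigma^{-2}<\sigma_0^{-2}$ be the largest eigenvalue of its Fisher information at $z$.
Let $E$ be the ideal rejection region at $z$, and let $g=|\nabla_{z'}P_{z'}(E)|/\gamma$ at $z'=z$, so that $g\le1/\sigma$.
Define $\sigma_1>0$ by
\begin{equation}
\frac1{\sigma_1^2}+\frac{2g}{\sigma_1}+\frac1{\sigma^2}=\frac1{\sigma_0^2}.
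\label{eq:sigma1}
\end{equation}
Our third result is that \emph{any procedure that uses $n$ simulated events, and that covers at $z$ for all detectors obeying \Eq{floor}, has}
\begin{equation}
\hat\Omega\ge\Omega_*(\alpha)+\big(1-o(1)\big)K_n(\sigma_1)
\label{eq:lower}
\end{equation}
\emph{on the actual detector.}
The procedure may be randomized, and it may even be tuned to that detector.

The reason, made precise in the Appendix, is that the response could hide a narrow bump at $z$ that pushes events into $E$.
A valid procedure must either overcover in case the bump is there, or react to weak evidence for it and suffer a noisy threshold.
The hardest bump is a cone, like our weights.
Given the ideal statistic, our cost therefore compares to the lower bound as
\begin{equation}
\frac{K_n(\sigma_1)}{K_n(\sigma_0)}=\Big(\frac{\sigma_0}{\sigma_1}\Big)^{\frac N{N+1}}\ge\Big(1-\frac{\sigma_0}{\sigma}\Big)^{\frac N{N+1}}.
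\end{equation}
The rate is always optimal, and the coefficient becomes optimal as $\sigma_0/\sigma\to0$.
For $g=0$, the ratio is $(1-\sigma_0^2/\sigma^2)^{N/(2N+2)}$.

It remains to compare a trained network to the ideal statistic.
Let $\Delta=\mathcal L[T]+I(X;Z)$ be the excess of the population loss over its minimum.
Let $G_z$ be the distribution with density proportional to $e^{T(x,z)}p(x)$, and let $\eta(z)$ be its total variation distance from $P_z$.
Our fourth result is that \emph{$\int\rho\,\eta^2\,dz\le\Delta/2$, and that wherever $\eta<\alpha/2$,}
\begin{equation}
\Omega(\alpha)-\Omega_*(\alpha)\le\frac{4\eta}{\alpha-2\eta}\,\Omega_*(\alpha/2).
\label{eq:training}
\end{equation}
Indeed, $\Delta$ is the Kullback-Leibler divergence of $P_{XZ}$ from the distribution proportional to $e^Tp(x)\rho(z)$, so the first claim follows from the chain rule and Pinsker's inequality.
For the second, note that $dG_z/dQ\propto e^{-S}$.
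This ratio is thus at least some $y>0$ on the acceptance region $\mathcal A=\{\xi>\alpha\}$, and at most $y$ outside it.
If $\mathcal A_a$ is the ideal acceptance region at level $a$, then
\begin{align}
y\big[\Omega(\alpha)-\Omega_*(\alpha)\big]&\le G_z(\mathcal A)-G_z(\mathcal A_\alpha)\le2\eta,\\
y\,\Omega_*(\alpha/2)&\ge G_z(\mathcal A_{\alpha/2}\setminus\mathcal A)\ge\alpha/2-\eta.
\end{align}
Dividing these gives \Eq{training}.
The training of Ref.~\cite{ga} therefore already minimizes a bound on the size of our sets.

\begin{table}[t]
\centering
\def\arraystretch{1.5}
\begin{tabular}{c@{\quad}c@{\quad}c@{\quad}c@{\quad}c}
\hline\hline
Level & $n$ & Events in window & Cost & Bound\\
\hline
68.3\% & $5\times10^5$ & 164 & 0.752\% & 0.744\%\\
68.3\% & $5\times10^6$ & 519 & 0.238\% & 0.235\%\\
95.4\% & $5\times10^5$ & 329 & 1.511\% & 1.495\%\\
95.4\% & $5\times10^6$ & 1040 & 0.478\% & 0.473\%\\
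\hline\hline
\end{tabular}
\caption{Relative increase in size needed to guarantee coverage for a Gaussian jet response with $\sigma=35$~GeV and $\sigma_0=7$~GeV.
The last two columns evaluate the leading terms of Eqs.~(\ref{eq:cost}) and (\ref{eq:lower}).
They are not simulation results.}
\label{tab:jets}
\end{table}

We now evaluate these formulas at the scale of the jet study in Ref.~\cite{ga}, which used $5\times10^6$ jets with $p_T\in[500,1000]$~GeV.
We take a flat spectrum, a Gaussian response with $\sigma=35$~GeV, an ideal network with $\omega=e^A$, and $z=700$~GeV.
We set $\sigma_0=7$~GeV, which only asserts that the detector cannot measure such a jet to better than 1\%.
The ideal region is $|x-z|\le j\sigma$ with $j=\Phi^{-1}(1-\alpha/2)$, where $\Phi$ and $\varphi$ are the standard normal distribution function and density.
Then $\Omega_*\propto j$ and $g=0$, and
\begin{equation}
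\frac{\lambda}{\Omega_*}=\frac1{2j\varphi(j)},\qquad\frac\kappa\lambda=\frac j{2\varphi(j)}.
\end{equation}
The relative cost is $0.629/\sqrt{\nu\sigma_0}$ at one sigma and $1.264/\sqrt{\nu\sigma_0}$ at two sigma.
The lower bound is smaller by a factor $0.96^{1/4}=0.990$.
As shown in Table~\ref{tab:jets}, a held-out sample one tenth the size of that training set secures one-sigma coverage for less than 1\% in width.

These results have three limitations.
First, they assume that the simulation describes the data, as any simulation-based calibration does.
Second, \Eq{coverage} averages over the held-out sample.
For one fixed sample, the coverage at a single $z$ fluctuates by $O(h^{1/2})$.\footnote{Given the $z_i$, these fluctuations are independent at points more than $2h$ apart. If the regularity conditions hold uniformly, the coverage averaged over any bounded spectrum thus has variance $O(h\cdot h^N)=O(1/n)$.}
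Third, the same fluctuations can fray the edges of $\CS(x)$.
Its convex hull is an ordinary error bar and inherits the coverage, but our results on size apply to $\CS(x)$ itself.

In this paper, we replaced the Gaussian resolution of a learned calibration with confidence sets that provably cover at every true value, using the same single training.
We determined what this guarantee costs and showed that no method can avoid that cost.
Since the construction accepts any statistic, it applies equally to normalizing flows and to parameter estimation from a fixed library of simulations.
Natural next steps are a test on full detector simulation and the corresponding optimum among connected intervals.

\section*{Code and Data}

No code or data were used in this work.
All numbers were either evaluated from the formulas above or quoted from Ref.~\cite{ga}.

\section*{Appendix: Size of the Sets}

In both parts of the Appendix, $h\propto n^{-1/(N+1)}$, so $\nu h^N$ is of order $1/h$.
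The letter $c$ denotes positive constants.
We use one fact about Taylor expansions twice.
If a function is twice continuously differentiable near a point and grows at most linearly, then for every $\zeta>0$ its second-order remainder at displacement $y$ is at most $\zeta y^2+c_\zeta y^4$.
The remainder therefore has expectation $o(h)$ whenever $\E y^2=O(h)$ and $\E y^4=o(h)$.

To prove \Eq{expansion}, keep only the events with $w_i>0$ and let $W=\sum_iw_i$.
By Bernstein's inequality, outside an event of probability $o(h)$ there are $O(1/h)$ of them, $W\ge c/h$, and
\begin{align}
\frac{\sum_iw_i^2}{W^2}&=\frac{2(N+1)}{(N+2)v_N\nu h^N}+o(h),\label{eq:d1}\\
\frac{\sum_iw_i|z_i-z|}{W}&=\frac{Nh}{N+2}+o(h),\label{eq:d2}\\
\frac{\sum_iw_i(z_i-z)}{W}&=o(h).\label{eq:d3}
\end{align}
Almost surely, distinct subsets of the weights have distinct sums.
We condition on such positions $z_i$.

Let $\tau$ be the smallest value with $F^*(\tau)>\alpha$, so that $z\in\CS(x)$ exactly when $t\ge\tau$.
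Since $t^*/W-U_0\to0$ in probability, $a_0\equiv\tau/W\to\alpha$.
Define the weighted quantile
\begin{equation}
m(Y)=\min\Big\{a:\sum_iw_i\one[Y_i\le a]\ge\tau\Big\}.
\end{equation}
For $Y_i=\xi(x_i)$, the value $z$ is accepted if $\xi(x)>m(Y)$ and rejected if $\xi(x)<m(Y)$.
The $Q$ measure of the acceptance region is thus bounded, and it equals $\Omega(m(Y))$ when $m(Y)$ is near $\alpha$.
We need the first two moments of $m(Y)$, which we get by comparing $Y$ to $V$ and $U$.

The variables $Y_i$ and $V_i$ have distribution functions of the form $a+\epsilon_i(a)$, with $\epsilon_i=O(h)$ uniformly.
As $a\to\alpha$,
\begin{align}
\epsilon_i^V(a)&=-\gamma|z_i-z|/\sigma_0+o(h),\label{eq:epsV}\\
\epsilon_i^Y(a)&=(z_i-z)\cdot\int_{\xi\le\alpha}\nabla_zp(x|z)\,dx+o(h).\label{eq:epsY}
\end{align}
The first line follows from the definition of $f_i$.
The second holds because $p(\cdot|z)$ is differentiable in $L^1$ and $\xi$ is uniform under $P_z$.

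\emph{Fluctuations.}
For $Y$ or $V$, the event $m>a$ is the event $\sum_iw_ib_i<\tau$, where the $b_i$ are independent Bernoulli variables with means $a+\epsilon_i(a)$.
Hoeffding's inequality gives
\begin{equation}
\Prob\big(|m-a_0|>y+O(h)\big)\le2e^{-cy^2/h}.
\end{equation}
By the Lindeberg central limit theorem, $(m-a_0)/v$ tends to a standard normal, where $v^2=\gamma^2\sum_iw_i^2/W^2$ is of order $h$.
The tail bound ensures that all moments converge as well.

Next, $\E\,m(V)=\Prob(U_0<m(V))=\Prob(t^*<\tau)$, which differs from $\alpha$ by at most $\Prob(t^*=\tau)$.
Only one pattern of the indicators gives $t^*=\tau$, and it has at least $c/h$ ones and $c/h$ zeros.
Given $U_0\le1/2$, each one has probability at most $1/2$.
Given $U_0>1/2$, each zero has probability at most $1/2+O(h)$.
The pattern is thus exponentially unlikely, and
\begin{equation}
\E\,m(V)=\alpha+o(h).\label{eq:meanV}
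\end{equation}
This implies $a_0=\alpha+o(h^{1/2})$, and so
\begin{equation}
\E(m(Y)-\alpha)^2=v^2+o(h),\label{eq:var}
\end{equation}
while $\E(m(Y)-\alpha)^4=O(h^2)$.

\emph{Mean.}
Let $\Prob_u$ give $b_i$ the mean $a+u\,\epsilon_i(a)$, for $u\in[0,1]$.
Call $i$ \emph{pivotal} if $\tau-w_i\le\sum_{j\ne i}w_jb_j<\tau$.
Differentiating $\int_0^1\Prob_u(\sum_iw_ib_i<\tau)\,da$ in $u$ gives, for $Y$ or $V$,
\begin{equation}
\E\,m-\E\,m(U)=-\sum_i\int_0^1\!\!du\int_0^1\!\!da\;\epsilon_i(a)\,\Prob_u(i\text{ pivotal}).
\label{eq:pivotal}
\end{equation}
For $|a-a_0|>h^{1/4}$, the pivotal probability is $O(e^{-c/\sqrt h})$ by Hoeffding's inequality.
For the remaining $a$, the log-likelihood ratio of $\Prob_u$ to $\Prob_0$ is a sum of $O(1/h)$ independent terms.
Each has size $O(h)$ and mean $O(h^2)$ under either law, so the sum exceeds $h^{1/4}$ in magnitude with probability $O(e^{-c/\sqrt h})$.
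We may therefore replace $\Prob_u$ by $\Prob_0$, and $\epsilon_i(a)$ by $\epsilon_i(\alpha)$, up to a total error $o(h)$.
Here we used that the numbers
\begin{equation}
\pi_i=\int_0^1\Prob_0(i\text{ pivotal})\,da
\end{equation}
sum to one.
Indeed, sorting by the $U_i$ shows that $\pi_i$ is the probability that, in a uniformly random order, the running sum of weights first reaches $\tau$ at event $i$~\cite{owen}.

A renewal theorem of A.~Neyman~\cite{aneyman} states that for every $\zeta>0$ there are $\delta_0,L>0$ with the following property.
If $\bar w=\max_iw_i/W<\delta_0$ and $L\bar w<\tau/W<1-L\bar w$, then $\sum_i|\pi_i-w_i/W|<\zeta$.
Here $\bar w\to0$ and $\tau/W\to\alpha$, so \Eq{pivotal} equals $-\sum_iw_i\epsilon_i(\alpha)/W+o(h)$.
Applying this to both $Y$ and $V$, and using Eqs.~(\ref{eq:d2}), (\ref{eq:d3}), (\ref{eq:epsV}), (\ref{eq:epsY}), and (\ref{eq:meanV}), we find
\begin{equation}
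\E\,m(Y)=\alpha-\frac{N\gamma h}{(N+2)\sigma_0}+o(h).
\end{equation}
Expanding $\Omega$ to second order about $\alpha$, with Eqs.~(\ref{eq:d1}) and (\ref{eq:var}), gives \Eq{expansion}.

\section*{Appendix: Lower Bound}

To prove \Eq{lower}, first note that $\Omega_*(a)=\int_a^1r_b\,db$, where $r_b$ is the upper $b$ quantile of $r(X)$ under $P_z$.
Hence $E=\{r>\lambda\}$, and $r(X)$ has a continuous density near $\lambda$, equal to $1/\kappa$ at $\lambda$.

\emph{A second detector.}
Decompose the response as
\begin{equation}
\sqrt{p(\cdot|z')}=e_1\sin\phi+e_2\cos\phi,
\end{equation}
where $e_1(z')$ and $e_2(z')$ are unit vectors in $L^2$ supported on $E$ and on its complement, and $\sin^2\phi(z')=P_{z'}(E)$.
The Fisher information along any direction is
\begin{equation}
4\big[(\partial\phi)^2+\|\partial e_1\|^2\sin^2\phi+\|\partial e_2\|^2\cos^2\phi\big].
\end{equation}
Fix $\sigma_2>\sigma_1$, and define $\tilde p$ by replacing $\phi$ with $\phi+\beta$, where
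\begin{equation}
\beta(z')=\frac{(h-|z'-z|)_+}{2\sigma_2}.
\end{equation}
Since $2|\nabla\phi(z)|=g$, the Fisher information of $\tilde p$ inside the bump is at most $\sigma^{-2}+2g/\sigma_2+\sigma_2^{-2}+o(1)$.
By \Eq{sigma1}, this is below $\sigma_0^{-2}$ for large $n$.
Outside the bump, $\tilde p=p$.
Integrating along line segments shows that $\tilde p$ obeys \Eq{floor}, so the procedure must cover for $\tilde p$.

The ratio $\ell=\tilde p/p$ is $1+O(h)$.
Given $z'$, it has mean one and variance $4\beta^2(1+O(h))$.
The likelihood ratio $\Lambda=\prod_i\ell(x_i,z_i)$ of the simulated sample therefore has moments $\E\Lambda^j=1+\binom j2d^2+o(h)$ for $j\le4$, where
\begin{equation}
d^2=4\nu\!\int\!\beta^2dz'=\frac{2v_N\nu h^{N+2}}{(N+1)(N+2)\sigma_2^2}=O(h).
\end{equation}
Thus $\E(\Lambda-1)^2=d^2+o(h)$ and $\E(\Lambda-1)^4=o(h)$.
At $z'=z$, the ratio $\ell$ equals $\ell_+=1+\delta/\alpha$ on $E$ and $\ell_-=1-\delta/(1-\alpha)$ elsewhere, with $\delta=\gamma h/\sigma_2+O(h^2)$.

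\emph{The cost of covering it.}
Let $\psi\in[0,1]$ be the probability that the procedure accepts $z$, given the sample and $X$.
Take expectations under the actual detector, with $X\sim P_z$ independent of the sample.
Coverage for $\tilde p$ reads $\E[\psi\Lambda\ell(X,z)]\ge1-\alpha$, while $\hat\Omega\ge\E[\psi r]$.
Therefore,
\begin{align}
\hat\Omega&\ge\lambda(1-\alpha)+\E\big[\psi\,(r-\lambda\Lambda\ell)\big]\nonumber\\
&\ge\lambda(1-\alpha)-\E\,(\lambda\Lambda\ell-r)_+ .
\label{eq:dual}
\end{align}
Replacing $\ell$ by $\ell_-$ in the last term changes it by at most
\begin{equation}
\lambda(\ell_+-\ell_-)\,\E\big[\Lambda\,\one[\lambda<r<\lambda\Lambda\ell_+]\big]=o(h),
\end{equation}
because $\Lambda\ell_+\to1$ in $L^2$.

Now let $H(y)=\E(y-r)_+$.
This function is Lipschitz, with
\begin{equation}
H(\lambda)=\lambda(1-\alpha)-\Omega_*(\alpha),
\end{equation}
$H'(\lambda)=1-\alpha$, and $H''(\lambda)=1/\kappa$.
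The displacement $\lambda\Lambda\ell_--\lambda$ has mean $-\lambda\delta/(1-\alpha)$, second moment $\lambda^2d^2+o(h)$, and fourth moment $o(h)$.
Expanding $\E\,H(\lambda\Lambda\ell_-)$ in \Eq{dual} gives
\begin{equation}
\hat\Omega\ge\Omega_*(\alpha)+\frac{\lambda\gamma h}{\sigma_2}-\frac{\lambda^2d^2}{2\kappa}+o(h).
\end{equation}
At $h=h_*(\sigma_2)$ from \Eq{hstar}, the two corrections sum to $K_n(\sigma_2)$.
The error term does not depend on the procedure, and letting $\sigma_2\to\sigma_1$ proves \Eq{lower}.

\end{document}
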